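\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Words and algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a homotopy data on an alphabet of 60 letters for which no algorithm decides whether a nanoword is contractible. The word problem of every finitely presented group reduces to this question. The result persists for nanowords of plane curves and for nanowords without origin.
\end{abstract}
\maketitle

\section{Introduction}

V. Turaev \cite{tu1}, \cite{tu2} turned the Gauss code of a plane curve into a homotopy theory of words. Its objects, the nanowords, are words in which every letter occurs twice and projects to a fixed alphabet. They are considered up to three moves modelled on the Reidemeister moves. A homotopy data tells for which projections the moves are allowed. One data on 2 letters gives pointed curves on surfaces, and one on 4 letters gives long virtual knots.

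The goal of the theory is to classify nanowords up to homotopy. The first question on Turaev's list in \cite{tu3} is whether a given nanoword is contractible; for knots this is the unknotting problem. In the geometric examples such questions have algorithmic answers. Haken \cite{ha} solved the unknotting problem, virtual knots can be recognized \cite{ma}, and so can closed curves on surfaces up to stable equivalence, see \cite{ch}. For arbitrary finite data the problem was taken up by A. Gibson \cite{gi}. When no third move is allowed, he showed how to decide whether two nanophrases are homotopic and whether a component of a nanophrase can be made empty. He proved that the existence of such algorithms passes to products of homotopy data, and stated the remaining cases as an open problem.

Our main result is that in general neither algorithm exists. We describe a single homotopy data on 60 letters such that the word problem of any finitely presented group reduces to the contractibility of nanowords (Theorem \ref{main}). The nanowords in question come from plane curves, and the answer does not change when the origin is eliminated. Thus there is a theory of curves with finitely many sorts of crossings, subject only to Reidemeister moves, whose unknotting problem is unsolvable. For this theory no effective system of invariants is complete. To our knowledge, no finite homotopy data with an unsolvable homotopy problem was known before.

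The moves leave little room for simulating a group. They never change the projection of a letter, the third move only transposes letters, and the first two moves create letters anywhere. We therefore proceed indirectly. One part of our nanoword encodes a system of linear equations over a group ring. Another part spells the commutator of two elements built from solutions of this system. The moves force the commutator to be central, and as a result it tests membership in Mihailova's subgroup \cite{mi} of a product of two free groups. The commutator is placed so that it obstructs the cancellation of all the other letters, much like the test word in the theorem of Adian and Rabin \cite{ad}, \cite{ra}.

We borrow three tools from virtual knot theory. The first is the detour move \cite{kau}, \cite{gpv}. The second is the use of forbidden moves \cite{gpv} to transpose adjacent letters; such transpositions were added to the theory of nanophrases by Kotorii \cite{ko}. The third is the coloring of diagrams by biquandles \cite{fjk}, which is the model for our proof of non-contractibility.

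In Sect.\ 2 we review nanowords and their relation to curves. In Sect.\ 3 we define the homotopy data and state the theorem. In Sect.\ 4 we dispose of the virtual crossings. In Sect.\ 5 and 6 we extract groups and linear equations from nanowords. In Sect.\ 7 we construct an obstruction to contractibility. In Sect.\ 8 we prove the theorem.

Conventions. In a group, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Groups act on the right, and all modules are right modules.

\section{Nanowords and colored curves}

\subsection{Homotopy of nanowords}\label{homotopy}
We follow \cite{tu2}. A {\it nanoword} over a set $\alpha$ is a word in which every letter $A$ occurs exactly twice and has a {\it projection} $|A|\in\alpha$. Nanowords differing only in the names of their letters are identified. The product of two nanowords is their concatenation, written in disjoint sets of letters. We call the two entries of a letter its {\it ends}. The {\it gaps} of a nanoword are the places between consecutive ends, the place before the first end, and the place after the last end. The empty nanoword $\emptyset$ has one gap.

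A {\it homotopy data} $(\alpha,S)$ is given by an involution $\tau$ of $\alpha$ and a set $S\subset\alpha^3$. It determines three moves, in which the dots stand for arbitrary words:

(1) deletion of a subword $AA$;

(2) deletion of $A,B$ from $\cdots AB\cdots BA\cdots$, provided $|B|=\tau(|A|)$;

(3) replacement of $\cdots AB\cdots AC\cdots BC\cdots$ with $\cdots BA\cdots CA\cdots CB\cdots$, provided $(|A|,|B|,|C|)\in S$.

We call the displayed subwords of length 2 the {\it sides} of the move. The moves generate an equivalence relation called {\it homotopy}. A nanoword homotopic to $\emptyset$ is {\it contractible}. The next lemma is proved in \cite{tu1}, Sect.\ 3.2.

\begin{lemma}\label{derived}
Reversing the three subwords of length 2 in any of the following patterns preserves the homotopy class:

(i) $\cdots AB\cdots CA\cdots BC\cdots$ with $(|A|,\tau(|B|),|C|)\in S$;

(ii) $\cdots AB\cdots CA\cdots CB\cdots$ with $(\tau(|A|),\tau(|B|),|C|)\in S$;

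(iii) $\cdots AB\cdots AC\cdots CB\cdots$ with $(|A|,\tau(|B|),\tau(|C|))\in S$.

If $S$ contains the diagonal of $\alpha^3$, then so does the deletion of $A,B$ from the pattern $\cdots AB\cdots AB\cdots$ with $|B|=\tau(|A|)$.
\end{lemma}

Let $\nu$ be a second involution of $\alpha$. The {\it shift} moves the first end of a nanoword to the last position and applies $\nu$ to the projection of this letter. The set of nanowords modulo homotopy and shifts is denoted $\N(\alpha,S,\nu)$.

\subsection{Colored curves}\label{curves}
Let $\beta$ be a set of {\it colors} and let $\Sigma\subset\beta^3$ contain the diagonal. Put
$$\alpha=\beta\times\{1,-1\},\qquad \tau(b,e)=(b,-e),$$
$$S=\{((b_1,e),(b_2,e),(b_3,e))\ :\ (b_1,b_2,b_3)\in\Sigma,\ e=\pm1\}.$$
A letter with projection $(b,e)$ has color $b$ and {\it sign} $e$. The {\it index} of its first end is $e$, and the index of its second end is $-e$.

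By a {\it colored curve} we mean a generic immersion of the line in the plane, standard outside a compact set, with a color assigned to each crossing. Listing the crossings along the curve gives a nanoword over $\alpha$. The sign of a crossing is $1$ if the tangent vectors at the first and second passage form a positive basis, and $-1$ otherwise.

Consider the three usual local deformations of curves. We allow the creation and removal of any kink, and of any bigon whose two crossings have the same color. In a triangle, number the branches in the order of passage and let $A,B,C$ be the crossings of the branches 1 and 2, 1 and 3, 2 and 3. We allow pushing a branch across the opposite crossing if the triple of colors of $A,B,C$ lies in $\Sigma$.

\begin{lemma}\label{planar}
The allowed deformations preserve the homotopy class of the nanoword.
\end{lemma}

\begin{proof}
This is the argument of \cite{tu2}, Sect.\ 3. A kink gives the move (1). The crossings of a bigon have opposite signs, so a bigon gives the move (2) or the last move of Lemma \ref{derived}. If the sides of a triangle are traversed as $AB$, $AC$, $BC$, then its three crossings have the same sign and we obtain the move (3). Reversing the direction of a branch reverses one side and changes the signs of the two letters on it. Reversing the branch 2, the branches 2 and 3, or the branch 3 leads to the cases (i), (ii), (iii) of Lemma \ref{derived}, respectively. The other four choices of directions give the inverses of these four moves.
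\end{proof}

\section{A homotopy data on 60 letters}

\subsection{The alphabet}\label{alphabet}
Fix two sets of symbols
$$O=\{x_1,x_2,y_1,y_2,z\},\qquad T=O\cup\{k,l,c\}.$$
The elements of $O$ are called {\it operators}. The set $\beta$ consists of the following 30 colors.

-- One color whose letters are called {\it virtual}.

-- One color whose letters are called {\it brackets}.

-- A color $(\mathrm{token},t,i)$ for every $t\in T$ and $i\in\{1,2\}$. A letter of this color is a {\it $t$-token}. Its $i$-th end is its {\it head} and the other end is its {\it tail}.

-- A color $(\mathrm{gate},g,i)$ for every $g\in O\cup\{l\}$ and $i\in\{1,2\}$. A letter of this color is a {\it $g$-gate}. Its $i$-th end is its {\it source} and the other end is its {\it target}.

The alphabet $\alpha=\beta\times\{1,-1\}$ has 60 elements. The involution $\nu$ changes the sign and, for tokens and gates, replaces $i$ with $3-i$. Under a shift every end keeps its index and its name (head, tail, source or target). Geometrically, tokens and gates are crossings with a distinguished branch, like the crossings of a knot diagram.

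\subsection{The third moves}\label{third}
We say that two elements of $T$ {\it commute} in the following cases: they are equal; one is $x_i$ and the other is $y_j$; one is $z$ and the other is an operator; one is $c$. Two ends of distinct letters are {\it exchangeable} if they are

(E1) two heads, or

(E2) the tails of an $s$-token and a $t$-token, where $s$ and $t$ commute, or

(E3) the head of a $t$-token and an end of a $g$-gate, where $t\in O\cup\{g\}$.

For $g\in O$, we say that a $g$-gate {\it admits} the ordered pairs
$$(k,g),\quad (k,k),\quad (l,g),\quad (l,l).$$
An $l$-gate admits the pairs $(k,l)$ and $(k,c)$.

The colors of $A,B,C$ determine the names of all ends in $\cdots AB\cdots AC\cdots BC\cdots$. We include the triple of these colors in $\Sigma$ in four cases:

(S1) the three colors are equal;

(S2) at least two of the letters are virtual;

(S3) one letter is virtual, and the side formed by the other two letters consists of exchangeable ends;

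(S4) the letters are an $s$-token, a $t$-token, and a gate admitting $(s,t)$; one side consists of the source and the head of the $s$-token, one of the target and the head of the $t$-token, and one of the two tails.

From now on $(\alpha,S)$ is the homotopy data determined by this $\Sigma$ as in Sect.\ \ref{curves}. The set $S$ contains the diagonal, so the data is admissible in the sense of \cite{tu2}.

\subsection{Unsolvability}
We can now state the main result.

\begin{theor}\label{main}
Let $Q$ be a finitely presented group. There is an algorithm assigning to each word $q$ in the generators of $Q$ and their inverses a colored curve, with nanoword $w_q$ over $\alpha$, such that the following are equivalent:

(i) $q=1$ in $Q$;

(ii) the curve can be straightened in the plane by isotopy and allowed deformations;

(iii) $w_q$ is contractible;

(iv) $w_q=\emptyset$ in $\N(\alpha,S,\nu)$.
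\end{theor}

The proof is given in Sect.\ \ref{proof}.

\begin{corol}\label{cor}
(a) No algorithm decides whether a nanoword over $\alpha$ is contractible, or whether it equals $\emptyset$ in $\N(\alpha,S,\nu)$. The minimal length in the homotopy class of a nanoword is not computable.

(b) There is no computable function $f$ such that every contractible nanoword of length $n$ can be contracted through nanowords of length at most $f(n)$.

(c) Let $f_1,f_2,\ldots$ be homotopy invariants of nanowords over $\alpha$ such that the equality $f_i(w)=f_i(\emptyset)$ can be decided from $i$ and $w$. Then some non-contractible nanoword $w$ satisfies all these equalities.
\end{corol}

\begin{proof}
For (a), take a finitely presented group $Q$ with unsolvable word problem \cite{no}, \cite{bo}. A function as in (b) would reduce contractibility to a finite search. If (c) were false, we could decide contractibility of $w$ by searching simultaneously for a contracting homotopy and for an $i$ with $f_i(w)\neq f_i(\emptyset)$.
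\end{proof}

\section{Eliminating the virtual letters}

\subsection{Drawings}
A nanoword is {\it real} if it has no virtual letters. An {\it exchange} is a transposition of two adjacent exchangeable ends. Let $\approx$ be the equivalence relation on real nanowords generated by exchanges and by the moves (1)--(3) between real nanowords. This relation is compatible with products.

A {\it drawing} of a real nanoword $w$ is a colored curve whose nanoword becomes $w$ when the virtual letters are deleted. A drawing is easily constructed by an algorithm: place in the plane one crossing of the required sign and color for each letter, join the crossings by generic polygonal arcs in the order prescribed by $w$, and declare all new crossings virtual.

\begin{lemma}\label{drawing}
If $w\approx w'$, then any drawings of $w$ and $w'$ are related by isotopy and allowed deformations.
\end{lemma}

\begin{proof}
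For $w=w'$ we use the detour argument of \cite{kau}, \cite{gpv}. Since the signs agree, an isotopy makes the two drawings coincide near their real crossings. Deform the connecting arcs of the first drawing into those of the second one by generic homotopies, one arc at a time. All crossings on a moving arc are virtual. Hence only virtual kinks, virtual bigons, and triangles of type (S2) occur.

It remains to realize each generating transformation on some drawing. For the moves (1)--(3), first draw the corresponding kink, bigon or triangle in a disk. The conditions on the signs are precisely those needed for this. Complete the drawing outside the disk. For an exchange of ends of $A$ and $B$, draw the branch carrying these two ends horizontally. Let the other branches of $A$ and $B$ cross it in the directions prescribed by the signs, and let them meet each other in a virtual crossing just above it. Again complete the drawing outside a disk containing this picture. The triangle so obtained is of type (S3), and its deformation performs the exchange.
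\end{proof}

\section{Groups versus words}

\subsection{The group of a frame}\label{frames}
A {\it frame} is a nanoword $K$ formed by gates and by one bracket whose two ends are adjacent. The gap between these two ends is the {\it tape}. The other gaps are the {\it intervals} of $K$.

A {\it word over $K$} is a word $u$ in the symbols $t_I^{e}$, where $t\in T$, $I$ is an interval, and $e=\pm1$. It determines a real nanoword $K[u]$ as follows. For each entry $t_I^e$ of $u$, add to $K$ a $t$-token whose head lies in $I$ and whose tail lies on the tape and has index $e$. These conditions fix the color and the sign of the token. The tails are arranged in the order of the entries of $u$. By (E1), the order of the heads in an interval does not matter up to $\approx$.

Identify two words $u,u'$ over $K$ if $K[u_1uu_2]\approx K[u_1u'u_2]$ for all words $u_1,u_2$ over $K$. This identification is compatible with concatenation. The two tokens of a subword $t_I^et_I^{-e}$ have the same color and opposite signs. Once their heads are suitably ordered, they are deleted by the move (2). Hence the classes of words form a group, denoted $\Gamma(K)$. By definition, $u=1$ in $\Gamma(K)$ implies $K[u]\approx K$.

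\begin{lemma}\label{relations}
The following relations hold in $\Gamma(K)$.

(a) If $s,t\in T$ commute, then $s_It_J=t_Js_I$ for all intervals $I,J$.

(b) If $I,I'$ are the two intervals adjacent to an end of a $g$-gate, then $t_I=t_{I'}$ for all $t\in O\cup\{g\}$.

(c) Consider a gate admitting $(s,t)$ whose source has index $e$. Let $I,I'$ be the intervals just before and after the source, and $J,J'$ those just before and after the target. Then
\begin{equation}\label{gate}
s_I^e\,t_J^e=t_{J'}^e\,s_{I'}^e.
\end{equation}
\end{lemma}

\begin{proof}
Claims (a) and (b) follow from (E2) and (E3).

Inverting both sides of \eqref{gate} gives the same formula with the roles of the two ends interchanged and $e$ replaced with $-e$. So we may suppose that the end between $I$ and $I'$ is the first end of the gate. Then $e$ is the sign of the gate. Consider a move (3) of type (S4) involving this gate; all three letters have sign $e$. According as the tails form the first, second or third side, the move acts on two consecutive entries of a word over $K$ by
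\begin{equation}\label{three}
s_I^e\,t_J^e\mapsto t_{J'}^e\,s_{I'}^e,\qquad
s_I^{-e}\,t_{J'}^e\mapsto t_J^e\,s_{I'}^{-e},\qquad
s_{I'}^{-e}\,t_{J'}^{-e}\mapsto t_J^{-e}\,s_I^{-e}.
\end{equation}
The position of the tape relative to the gate selects one of these cases. The corresponding move is available in any context, since the two heads can be brought next to the gate by exchanges. In a group, each of the three resulting equalities is equivalent to \eqref{gate}.
\end{proof}

In particular, all $c_I$ are central. For a $g$-gate, (b) and (c) give
\begin{equation}\label{conj}
k_{I'}=g_J^{-e}\,k_I\,g_J^{e}.
\end{equation}
If $g\in O$, the same formula holds with $l$ in place of $k$. If $g=l$, the pair $(k,c)$ shows that $k_I$ and $k_{I'}$ differ by a central element.

\subsection{Commutators}
Gates which are absent from $K$ also produce relations in $\Gamma(K)$, because they can be created by the inverse of the move (2).

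\begin{lemma}\label{laws}
Let $\gamma$ be a word in the symbols $g_L^{\pm1}$, where $g$ runs over $O$ and $L$ over the intervals of $K$. For any intervals $I,J$, we have $[k_I^\gamma,k_J]=[l_I^\gamma,l_J]=1$ in $\Gamma(K)$, and $[k_I^\gamma,l_J]$ is central in $\Gamma(K)$.
\end{lemma}

\begin{proof}
We start with a construction. Given $g\in O\cup\{l\}$ and intervals $I,L$, possibly equal, insert into $K$ two $g$-gates $\cdots AB\cdots BA\cdots$ of opposite signs, with sources in $I$ and targets in $L$. Call the new frame $K'$. We regard the intervals of $K$ as intervals of $K'$, taking for $I$ and $L$ their parts lying between the two ends of $B$. Then $K[u]\approx K'[u]$ for every word $u$ over $K$, by the move (2). Therefore any equality of words over $K$ that holds in $\Gamma(K')$ holds in $\Gamma(K)$. In particular, a word over $K$ central in $\Gamma(K')$ is central in $\Gamma(K)$.

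Let $I^*$ be the interval between the two new sources. The source of $B$ separates $I$ from $I^*$, and its target is adjacent to $L$. By \eqref{conj}, for either $d=\pm1$ we can choose the sign of $B$ so that in $\Gamma(K')$
$$k_{I^*}=g_L^{-d}\,k_I\,g_L^{d}.$$
If $g\in O$, the same holds with $l$ in place of $k$.

We now prove the lemma for all frames at once, by induction on the length of $\gamma$. Let $\gamma$ be empty. The first two equalities follow from Lemma \ref{relations}(a). For the last claim apply the construction with $g=l$, $L=J$, $d=1$. Then $[k_I,l_J]=k_I^{-1}k_{I^*}$ is central in $\Gamma(K')$, as noted after \eqref{conj}, and hence in $\Gamma(K)$.

If $\gamma=g_L^d\gamma'$, apply the construction with these $g,L,d$. In $\Gamma(K')$ we have $k_I^\gamma=k_{I^*}^{\gamma'}$ and $l_I^\gamma=l_{I^*}^{\gamma'}$. By induction the three claims hold in $\Gamma(K')$, and hence in $\Gamma(K)$.
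\end{proof}

\section{Linear equations versus words}

\subsection{Flows}\label{flows}
Let $P$ be the direct product of the free group on $x_1,x_2$ and the free group on $y_1,y_2$. Let $\Pi$ be the direct product of $P$ and the free abelian group on two generators $z,\zeta$. Put $R=\ZZ[\Pi]$, and let $r\mapsto\overline r$ be the additive map of $R$ inverting the elements of $\Pi$. We need the central element
$$\varepsilon=(1-z)(1-\zeta)\in R.$$
Note that $\overline\varepsilon=z^{-1}\zeta^{-1}\varepsilon$.

A frame is {\it linear} if it has no $l$-gates and all its gates with target to the right of the tape are $z$-gates. In a linear frame, the {\it multiplier} $\mu\in\Pi$ of a $g$-gate with source of index $e$ is $g^e$ if the target is to the left of the tape, and $(z\zeta^{-1})^e$ otherwise. A {\it flow} with values in an $R$-module assigns an element $a_I$ of the module to each interval $I$ so that at every gate, in the notation of Lemma \ref{relations}(c),
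\begin{equation}\label{flow}
a_{I'}=a_I\,\mu,\qquad a_{J'}=a_J+a_I(1-\mu).
\end{equation}

Let $K$ be a linear frame. By Lemma \ref{relations}(b), for $g\in O$ the element $g_I\in\Gamma(K)$ depends only on whether $I$ lies to the left or to the right of the tape. Denote these two elements $g_-$ and $g_+$. By Lemma \ref{relations}(a), the formulas $g\mapsto g_-$ and $\zeta\mapsto z_-z_+^{-1}$ define a homomorphism $\Pi\to\Gamma(K)$. Thus $\Pi$ acts on $\Gamma(K)$ by conjugation. Let $\Gamma_k$ be the subgroup generated by the orbits of all the $k_I$, and let $\Gamma_l$ be defined similarly.

\begin{lemma}\label{pairing}
The groups $\Gamma_k,\Gamma_l$ are abelian, and so are $R$-modules. The maps $I\mapsto k_I$ and $I\mapsto l_I$ are flows. The commutator is a biadditive pairing $\omega$ from $\Gamma_k\times\Gamma_l$ to the center of $\Gamma(K)$, and $\omega(ar,b)=\omega(a,b\overline r)$ for all $r\in R$.
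\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{laws}. The first equality \eqref{flow} is \eqref{conj}, and the second one is \eqref{gate} for the pair $(k,k)$ or $(l,l)$. By Lemma \ref{laws}, the images of $\Gamma_k$ and $\Gamma_l$ commute in the quotient of $\Gamma(K)$ by its center. So $\omega$ takes central values and is therefore biadditive. Central elements are fixed by conjugation, whence $\omega(a\gamma,b\gamma)=\omega(a,b)$ for $\gamma\in\Pi$. This gives the last formula.
\end{proof}

\subsection{Realization of equations}
The next lemma constructs frames with prescribed flows.

\begin{lemma}\label{program}
Let $r_{ij}\in R$ for $0\leq i\leq n$ and $1\leq j\leq n$. There is a linear frame $K\approx\emptyset$ with intervals $I_0,\ldots,I_n$ to the left of the tape, $I_0$ being the first interval, such that:

(a) the values $a_0,\ldots,a_n$ of any flow on $I_0,\ldots,I_n$ satisfy
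\begin{equation}\label{system}
a_j-a_{j-1}=\sum_{i=0}^n a_i\,r_{ij}\,\varepsilon\qquad(j=1,\ldots,n);
\end{equation}

(b) every solution of \eqref{system} in an $R$-module comes from a flow which has equal values on the two intervals adjacent to the bracket and has value $a_0$ on the last interval.
\end{lemma}

\begin{proof}
The frame will have the form
$$K=X_0\,Y_1\,X_1\,Y_2\cdots Y_n\,X_n\,Y_0\,Y_-\,EE\,Y_+,$$
where $E$ is the bracket, the words $X_i$ consist of sources, and the words $Y_j$, $Y_\pm$ consist of targets. The interval $I_i$ is the gap at the beginning of $X_i$. Initially all these words are empty. We fill them by inserting {\it pairs}. A pair consists of two gates $\cdots AB\cdots BA\cdots$ of the same color and opposite signs, whose sources are put in one gap of some $X_i$. The targets are placed in one of two ways.

For an {\it ordinary pair} they are appended to one of $Y_0,\ldots,Y_n$. The two multipliers are then mutually inverse. The multiplier at the first source can be any operator or the inverse of any operator.

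A {\it special pair} consists of $z$-gates. One target is put just before $EE$ and the other just after $EE$. The multipliers are $z^e$ and $(z\zeta^{-1})^{-e}$, with product $\zeta^e$, and we can choose $e=\pm1$.

If the bracket is disregarded, each insertion is an inverse move (2). So we can delete $EE$ by the move (1) and then undo the insertions in the reverse order. Thus $K\approx\emptyset$.

Expand each $r_{ij}$ as a sum of terms $e\gamma$ with $e=\pm1$ and $\gamma\in\Pi$. For such a term, write $\gamma$ (if $e=1$) or $\gamma z$ (if $e=-1$) as a product $\gamma_1\cdots\gamma_p$ of the generators $x_1,x_2,y_1,y_2,z,\zeta$ and their inverses. Append to $X_i$ a block of sources with multipliers
$$\gamma_1,\ \ldots,\ \gamma_p,\quad \underline{z^e},\quad \zeta,\quad \underline{z^{-e}},\quad \zeta^{-1},\quad \gamma_p^{-1},\ \ldots,\ \gamma_1^{-1}.$$
Here every entry equal to $\zeta^{\pm1}$ stands for the two sources of a special pair. The underlined entries form an ordinary pair with targets in $Y_j$. For $\gamma_s\neq\zeta^{\pm1}$, the entries $\gamma_s,\gamma_s^{-1}$ form an ordinary pair with targets in $Y_0$. The block is built by inserting its pairs from the outside inwards.

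The product of the multipliers in a block is $1$. Hence a flow enters and leaves every block of $X_i$ with the value $a_i$. By \eqref{flow}, the total increment of the flow at the targets of the two underlined gates is
$$a_i\gamma_1\cdots\gamma_p\bigl((1-z^e)+z^e\zeta(1-z^{-e})\bigr)=a_i\gamma_1\cdots\gamma_p(1-z^e)(1-\zeta)=e\,a_i\gamma\,\varepsilon .$$
Summing the increments along $Y_j$ gives \eqref{system}.

Conversely, a solution of \eqref{system} determines values in all gaps of the words $X_i$, and therefore the increments at all targets. The equations say that these data agree along $Y_1,\ldots,Y_n$. After $X_n$ there are no sources, and we define the values by adding the increments, with no change across $EE$. The increments at the source and the target of a gate have sum zero. Hence the last value equals the first one.
\end{proof}

\section{Labelings}

\subsection{The group $H$}\label{group}
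Fix a subgroup $M\subset P$. Let $\FF=\{0,1,\rho,\rho^2\}$ be the field with four elements. Let $V$ be the vector space over $\FF$ whose basis is the set of cosets $M\gamma$, $\gamma\in P$. The group $P$ permutes this basis and preserves the bilinear form $\langle\ ,\ \rangle$ for which the basis is orthonormal. The Heisenberg group is the set $V\times V\times\FF$ with multiplication
$$(a,b,r)(a',b',r')=(a+a',\ b+b',\ r+r'+\langle a,b'\rangle).$$
The group $P\times\langle z\rangle$ acts on it by the automorphisms
$$(a,b,r)^\gamma=(a\gamma,b\gamma,r)\quad(\gamma\in P),\qquad (a,b,r)^z=(\rho a,\rho^{-1}b,r).$$
Let $H$ be the resulting semidirect product. It has abelian normal subgroups
$$U_k=V\times0\times\FF,\qquad U_l=0\times V\times\FF,\qquad U_c=0\times0\times\FF.$$
The subgroup $U_c$ is central, and
\begin{equation}\label{comm}
[(a,0,r),(0,b,r')]=(0,0,\langle a,b\rangle).
\end{equation}
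Put $\kappa=(0,0,\rho)$. This is a central element of order 2.

\subsection{Labels}\label{labels}
Let $\Lambda=U_k\times U_l\times U_c$; we write the group operation of $\Lambda$ additively. A {\it label} is a triple $(\sigma,h,\xi)\in\{0,1\}\times H\times\Lambda$. A label gives each $t\in T$ a {\it value} in $H$:

-- the values of $x_1,x_2,y_1,y_2$ are these elements themselves;

-- the value of $z$ is $z$ if $h\in\{1,\kappa\}$, and $z^{-1}$ otherwise;

-- the values of $k,l,c$ are the three components of $\xi$.

If $s,t\in T$ commute, then every value of $s$ commutes with every value of $t$.

Let $g\in O\cup\{l\}$. With a value $\gamma$ of $g$ we associate the automorphism of $\Lambda$
$$\varphi_\gamma(u_1,u_2,u_3)=\begin{cases}(u_1^\gamma,\ u_2^\gamma,\ u_3)&\text{if } g\in O,\\ (u_1^\gamma,\ u_2,\ u_3[u_1,\gamma])&\text{if } g=l.\end{cases}$$
For $g=l$, formula \eqref{comm} shows that $\varphi_\gamma$ is additive and that $\varphi_\gamma\varphi_{\gamma'}=\varphi_{\gamma\gamma'}$. For each fixed $g$, the automorphisms $\varphi_\gamma$ commute with each other.

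A {\it labeling} of a nanoword over $\alpha$ assigns a label to each gap, subject to the following rules for passing an end from left to right. The coordinate $\sigma$ changes at the ends of brackets and nowhere else. A token is {\it live} if $\sigma=0$ at its head and $\sigma=1$ at its tail. A gate is {\it live} if $\sigma=0$ at both ends. The coordinates $h$ and $\xi$ change only as follows.

(L1) At the tail of a live $t$-token, $h$ becomes $h\gamma^e$. Here $e$ is the index of the tail and $\gamma$ is the value of $t$ at the head.

(L2) Consider a live $g$-gate with source of index $e$. Let $\gamma$ be the value of $g$ just before the target, and put $\varphi=\varphi_\gamma^e$. If $\xi,\eta\in\Lambda$ are the last coordinates just before the source and the target, then those just after them are
$$\varphi(\xi)\qquad\text{and}\qquad \eta+\xi-\varphi(\xi),$$
respectively.

The rule (L2) is given by a Burau matrix. Observe that the values of the elements of $O\cup\{g\}$ do not change at either end of a $g$-gate.

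A labeling is {\it essential} if the label of the last gap is obtained from the label of the first gap by multiplying $h$ by $\kappa$. The empty nanoword has no essential labeling.

\begin{lemma}\label{invariance}
The existence of an essential labeling depends only on the class of the nanoword in $\N(\alpha,S,\nu)$.
\end{lemma}

\begin{proof}
Multiplying $h$ by $\kappa$ does not change the values of the elements of $T$. So the rules remain satisfied if this is done on both sides of one end. Under a shift, we carry the two labels adjacent to the first end along with this end and multiply their $h$ by $\kappa$. This turns an essential labeling into an essential labeling. The inverse shift is treated in the same way.

For the moves (1)--(3) and their inverses, we show that a labeling can be carried through the move without changing any label outside the sides. In particular, the first and last labels are kept. A bracket takes part only in moves where each side consists of two ends of brackets, or where the other two letters are virtual. These cases are clear. In the remaining moves $\sigma$ is constant along each side, so the same letters are live before and after the move. The letters that are not live, virtual letters included, change no labels and can be disregarded.

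{\it Move (1).} A token with adjacent ends is not live. Consider a live gate with adjacent ends, entered with $\xi\in\Lambda$. The incoming label determines $\varphi$. If the source comes first, the last coordinates are $\xi,\varphi(\xi),\xi$. If the target comes first, the middle coordinate $\xi'$ must satisfy $\xi'=\xi+\xi'-\varphi(\xi')$, and the coordinates are $\xi,\varphi^{-1}(\xi),\xi$. In both cases the middle label exists and the outgoing label equals the incoming one.

{\it Move (2).} Two live tokens read the same value at their heads, and their tails have opposite indices. Their effects cancel. Two live gates use mutually inverse automorphisms. So the increments at their sources cancel, and hence so do the increments at their targets.

{\it Move (3).} We check that the labels entering the three sides determine the same outgoing labels before and after the move. This is clear if at most one letter is live.

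Suppose that exactly two letters are live. In the case (S4), and in the case (S1) for gates, two live letters fix $\sigma$ on all three sides and force the third letter to be live. So we are in the case (S3), or in the case (S1) for tokens. In the latter case the common side of the live tokens consists of two heads or of two tails, since $\sigma$ is constant on it. In both cases the move amounts to an exchange. An exchange (E1) changes nothing. An exchange (E2) transposes two commuting factors of $h$. In an exchange (E3), the value read by the head is the same on both sides of the end of the gate.

Suppose that all three letters are live. They cannot be three tokens, since some side would contain a head and a tail. In the case (S4), the gate acts in the same way before and after the move, and the two factors contributed to $h$ change as in \eqref{three}. So we must verify \eqref{gate} for the values in $H$. For the pairs $(k,g)$ and $(l,g)$ admitted by a $g$-gate, it holds because the value $\gamma$ of $g$ is unchanged at the target, while the value at the source is conjugated by $\gamma^e$. For the pairs $(k,k)$ and $(l,l)$ it holds because $U_k,U_l$ are abelian and (L2) preserves $\xi+\eta$. For the pair $(k,c)$ at an $l$-gate, the value $u_1$ of $k$ at the source is multiplied by the central element $[u_1,\gamma^e]$, and the value of $c$ at the target by its inverse. So \eqref{gate} holds here too.

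There remains the case (S1) for three live $g$-gates. Suppose first that their sources are their first ends. All three sources have the same index, and the value of $g$ is constant along each side. Hence the gates $B,C$, whose targets lie on the third side, use the same automorphism $\psi$. It commutes with the automorphism $\varphi$ used by $A$. Let $\xi_1,\xi_2,\xi_3\in\Lambda$ enter the three sides. The elements leaving the first two sides are
$$\psi\varphi(\xi_1),\qquad \psi\bigl(\xi_2+\xi_1-\varphi(\xi_1)\bigr)$$
before the move, and
$$\varphi\psi(\xi_1),\qquad \psi(\xi_2)+\psi(\xi_1)-\varphi\psi(\xi_1)$$
after the move. These agree. The elements leaving the third side then agree as well, since the sum of the three outgoing elements is $\xi_1+\xi_2+\xi_3$. If the sources are the second ends, the same computation applies to the inverse move after interchanging $A$ with $C$ and the first side with the third.
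\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{The nanowords $w_q$}
Every finitely presented group embeds in a finitely presented group with two generators \cite{hnn}. So we may assume that $Q$ is a quotient of the free group on $x_1,x_2$ by the normal closure of finitely many relators. Following Mihailova \cite{mi}, let $M\subset P$ be generated by $x_1y_1$, $x_2y_2$, and these relators. Denote these generators of $M$ by $m_1,\ldots,m_{n-1}$. A word $q$ in $x_1^{\pm1},x_2^{\pm1}$ represents an element of $M$ if and only if $q=1$ in $Q$. Indeed, conjugation by $x_iy_i$ acts on the first factor of $P$ as conjugation by $x_i$, so $M$ contains the normal closure of the relators. Conversely, consider the two homomorphisms $P\to Q$ given by $x_i\mapsto x_i$, $y_i\mapsto1$ and by $x_i\mapsto1$, $y_i\mapsto x_i$. They agree on $M$, and the second one kills $q$.

Consider the following equations on $a_0,\ldots,a_n$, where $d_j$ stands for $a_j-a_{j-1}$:
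\begin{equation}\label{eqs}
d_j=\bigl(d_j+a_0(m_j-1)\bigr)\,\varepsilon\quad(1\leq j<n),\qquad\qquad d_n=d_n\,\overline\varepsilon .
\end{equation}
Since $\overline\varepsilon=z^{-1}\zeta^{-1}\varepsilon$, they are of the form \eqref{system}. Let $K$ and $I_0,\ldots,I_n$ be given by Lemma \ref{program}; they do not depend on $q$. Abbreviate $k_{I_i},l_{I_i}$ to $k_i,l_i$. View $q$ as a word over $K$ by attaching the interval $I_0$ to all its symbols, and put
$$\lambda_q=[\,k_0^{-1}q^{-1}k_0\,q,\ \ l_{n-1}^{-1}\,l_n\,].$$
The curve assigned to $q$ is a drawing of the product $K[\lambda_q]\,K[\lambda_q]$, and $w_q$ is its nanoword. This construction is clearly algorithmic. The second factor is needed only to handle the shifts.

In Theorem \ref{main}, the implication (ii) $\Rightarrow$ (iii) is Lemma \ref{planar}, and (iii) $\Rightarrow$ (iv) is obvious. We prove the two remaining implications.

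\subsection{The implication (i) $\Rightarrow$ (ii)}
Assume that $q\in M$. We compute in the modules $\Gamma_k,\Gamma_l$ of Lemma \ref{pairing}, using additive notation. By Lemma \ref{program}(a), both sequences $k_0,\ldots,k_n$ and $l_0,\ldots,l_n$ satisfy \eqref{eqs}. Put $b=l_n-l_{n-1}$. The last equation gives $b=b\overline\varepsilon$. Hence
\begin{equation}\label{cancel}
\omega(a\varepsilon,b)=\omega(a,b\overline\varepsilon)=\omega(a,b)\qquad\text{for all } a\in\Gamma_k.
\end{equation}
Now take $j<n$ and $d_j=k_j-k_{j-1}$. Multiply the $j$-th equation by $\gamma\in P$ and pair it with $b$. Since $\varepsilon$ is central in $R$, formula \eqref{cancel} yields
$$\omega(d_j\gamma,b)=\omega(d_j\gamma,b)+\omega\bigl(k_0(m_j-1)\gamma,\,b\bigr).$$
Thus the function $f(\gamma)=\omega(k_0\gamma,b)$ on $P$ satisfies $f(m_j\gamma)=f(\gamma)$ for all $j<n$ and all $\gamma$. It is therefore constant on $M$. The word $\lambda_q$ represents $\omega(k_0(q-1),b)=f(q)-f(1)$, which is the neutral element of $\Gamma(K)$.

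It follows that $K[\lambda_q]\approx K\approx\emptyset$, and so $K[\lambda_q]\,K[\lambda_q]\approx\emptyset$. The straight line is a drawing of $\emptyset$, and (ii) follows from Lemma \ref{drawing}.

\subsection{The implication (iv) $\Rightarrow$ (i)}
Assume that $q\notin M$. Let $H$ be the group associated with $M$ in Sect.\ \ref{group}. By Lemma \ref{invariance}, it is enough to find an essential labeling of $w_q$. Virtual letters change no labels, so it suffices to label $K[\lambda_q]\,K[\lambda_q]$.

Set $\sigma=1$ on the two tapes and $\sigma=0$ elsewhere. Then all tokens and gates are live. Set
$$h=1,\qquad h=(0,0,1),\qquad h=\kappa$$
before the first tape, between the two tapes, and after the second tape, respectively. In these three regions the value of $z$ is $z$, $z^{-1}$, $z$.

Put $e=1$, $\theta=1$ for the first copy of $K$, and $e=-1$, $\theta=\rho^2$ for the second copy. For each copy, make $U_k,U_l$ into $R$-modules through conjugation and the homomorphism $\Pi\to H$ which is the identity on $P$ and sends $z$ to $z^e$ and $\zeta$ to $z^{2e}$. This homomorphism sends $z\zeta^{-1}$ to $z^{-e}$, the value of $z$ to the right of the tape. Hence the rule (L2) says exactly that the values of $k$ and of $l$ form flows and that the value of $c$ does not change. We take the value of $c$ to be $1\in H$ everywhere.

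Let $o\in V$ be the basis vector given by the coset $M$. The constant sequence
$$a_0=\cdots=a_n=(o,0,0)$$
in $U_k$ satisfies \eqref{eqs}, since $om_j=o$ for all $j$. The sequence
$$a_0=\cdots=a_{n-1}=(0,0,0),\qquad a_n=(0,\theta o,0)$$
in $U_l$ also satisfies \eqref{eqs}. Indeed, for both values of $e$, the element $\overline\varepsilon$ acts on $0\times V\times0$ as the scalar $(1-\rho)(1-\rho^2)=1$. By Lemma \ref{program}(b), these solutions extend to flows which have equal values on the two sides of the bracket and end with their initial values. The initial values are the same for both copies. So these flows define $\xi$ in all gaps of $K[\lambda_q]\,K[\lambda_q]$, and (L2) holds.

It remains to define $h$ along the tapes by (L1) and to check that it arrives at the elements chosen above. Along a tape, $h$ is multiplied by the word $\lambda_q$ evaluated in $H$. Since $q\notin M$, the basis vector $oq$ differs from $o$. By \eqref{comm}, this evaluation is
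$$[(oq-o,0,0),\ (0,\theta o,0)]=(0,0,-\theta)=(0,0,\theta).$$
Hence the first tape takes $h=1$ to $(0,0,1)$, and the second tape takes $(0,0,1)$ to $(0,0,1+\rho^2)=\kappa$. We have obtained a labeling, and it is essential. This completes the proof of Theorem \ref{main}. \qed

\subsection{Remarks}
1. A nanoword is a nanophrase of length 1. So Corollary \ref{cor}(a) shows that, in the terminology of \cite{gi}, the homotopy given by $(\alpha,S)$ is neither equality decidable nor reduction decidable. The unoriented theory of \cite{tu2}, Sect.\ 6.2 is unsolvable as well. Indeed, the $\nu$-inversion of a nanoword keeps the names and indices of all ends. It therefore takes homotopy moves to homotopy moves and shifts to inverse shifts, and does not enlarge the class of $\emptyset$.

2. Corollary \ref{cor}(c) applies to the universal finite type invariants of Gibson and Ito \cite{gito}, which for finite $\alpha$ take values in abelian groups with explicit finite presentations. Hence some non-contractible nanoword over $\alpha$ has the same finite type invariants as $\emptyset$ in all degrees.

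3. The data $(\alpha,S)$ was designed for the proof, and we have not tried to minimize the number 60. Our argument does not tell which homotopy data have a solvable homotopy problem. In particular, it says nothing about the diagonal data of \cite{tu1} or about the pseudo-links and quasi-links of \cite{tu2}. It would be interesting to find the smallest alphabet for which unsolvability occurs.

\end{document}
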